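\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ch}{ch}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qs}{\underset{\mathrm{QS}}{\sim}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Averaging operators, $p$-energies\\[2pt]
and Ahlfors regular conformal dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kigami proved that the Ahlfors regular conformal dimension of a compact metric space is the critical index of the $p$-energies on the graphs given by a partition of the space. We give a short, self-contained proof. The hard step in earlier arguments is to bound from below the length of every path in a weighted graph, and we avoid it. Functions of small energy define averaging operators, and a single identity shows that iterating these operators produces enough Lipschitz functions for the required metric. The proof covers all $p>0$ and all proper systems of horizontal networks. It does not use the thickness of the partition, and it also shows that the energies stay positive at the critical index.
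\end{abstract}

\section{Introduction}

Cut the unit interval into $n$ equal pieces, and consider functions on the division points which rise from $0$ to $1$. The least possible sum of the $p$-th powers of their increments is $\min\{1,n^{1-p}\}$. This tends to $0$ exactly when $p>1$, and the threshold $1$ is the conformal dimension of the interval. Our subject is the general form of this observation.

Let $(X,d)$ be a compact metric space. A metric $\rho$ on $X$ is quasisymmetric to $d$, written $\rho\qs d$, if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
d(x,z)\le t\,d(x,y)\quad\text{implies}\quad \rho(x,z)\le\eta(t)\rho(x,y).
\]
Put $B_\rho(x,t)=\{y\mid\rho(x,y)<t\}$. A Borel measure $\mu$ is $q$-Ahlfors regular with respect to $\rho$ if $\mu(B_\rho(x,t))$ is comparable to $t^q$, uniformly in $x\in X$ and $0<t\le\diam(X,\rho)$. The Ahlfors regular conformal dimension $\dim_{AR}(X,d)$ is the infimum of those $q>0$ for which such a measure exists for some $\rho\qs d$.

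Carrasco Piaggio \cite{Car}, and independently Keith and Kleiner in unpublished work, identified $\dim_{AR}(X,d)$ with the critical exponent of a combinatorial modulus, building on Keith and Laakso \cite{KL}. Kigami \cite[Theorems 19.4 and 19.9]{Ki} characterized it as the critical index of $p$-energies associated with a partition. This is the theorem we prove. Simplified accounts of Carrasco Piaggio's argument are given in \cite{Sh} and \cite{ESS}. Murugan \cite{Mu} extended the result to the conformal Assouad dimension, and Nekrashevych \cite{Ne} treated limit spaces of self-similar groups by using their algebraic structure.

The substantial half of the theorem produces a metric from small energies. In \cite{Car,Ki,ESS,Mu} one assigns weights to the vertices of a graph and takes the infimum of the weighted lengths of paths. One must then prove that no path, wandering through arbitrarily many scales, is too short. This is done by modifying paths one level at a time, and the weights must be prepared so that the modifications do not increase length. See \cite[Sections 14 and 17]{Ki}, or the verification of (H3) in \cite{ESS}.

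We define the distance instead as a supremum of $|F(x)-F(y)|$ over functions $F$ with prescribed oscillations. A lower bound then needs only one function. The functions of small energy at the $n$-th scale give a weighted average $P_n$, and for a ball $B$ of the next scale and a ball $B'\supseteq B$ of the $n$-th scale,
\begin{equation}\label{idea}
\osc(P_nf,B)\le\sigma(B)\osc(f,B').
\end{equation}
The factors $\sigma(B)$ do not depend on $f$, and their $p$-th powers have a small sum. We choose a doubling measure whose ratios from one scale to the next dominate $\sigma^p$. Applying $P_n,P_{n+1},\ldots$ in turn to a multiple of the indicator function of a ball then gives the desired $F$.

Several ingredients are borrowed. Lemma~\ref{mass} merges into one induction two devices from \cite{Car} and \cite[Section 18]{Ki}: raising a weight to a fixed fraction of its largest neighbor, and giving the unused mass to a central child. Redistribution of this kind goes back to Vol'berg and Konyagin \cite{VK}. Lemma~\ref{easy} is the usual test function argument, as in \cite[Section 19]{Ki}. Operators of the form $P_n$ serve in the construction of energy forms \cite{KZ,Ki2}, and refining a function scale by scale is familiar from splines; see \cite{AH} for metric spaces. Functions of finite energy are related to conformal dimension in \cite{BP,BK,Ne}. What appears to be new is the use of \eqref{idea} to construct the metric. None of the results in these papers is used in our proofs.

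Section~\ref{BF} fixes the framework and states the theorem. Sections~\ref{ME} and \ref{MT} construct the measure and the metric on an arbitrary compact, doubling and uniformly perfect space. In Section~\ref{CI} we return to $p$-energies and finish the proof.

\section{Basic framework and the main theorem}\label{BF}

In this section $(X,d)$ is a compact metric space of diameter $1$. Here and below, $B(x,t)$ denotes the \emph{closed} ball with respect to $d$.

Let $T$ be a tree with a root $\phi$. We write $|w|$ for the level of $w$, $(T)_m$ for the set of vertices of level $m$, $\pi(w)$ for the parent of $w$ and $S(w)$ for the set of its children. For $A\subseteq(T)_l$, let $S^k(A)$ be the set of descendants of $A$ in $(T)_{l+k}$. We assume $N_*=\sup_w\#(S(w))<\infty$.

We fix a minimal partition $\{K_w\}_{w\in T}$. Thus the $K_w$ are nonempty compact sets with $K_\phi=X$ and $K_w=\bigcup_{v\in S(w)}K_v$, and
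\[
O_w=K_w\setminus\bigcup_{v\in(T)_{|w|}\setminus\{w\}}K_v
\]
is nonempty for every $w$. A chain is a finite sequence of vertices in which consecutive sets $K_w$ intersect. It joins $x$ to $y$ if its first set contains $x$ and its last set contains $y$. Let $\Gamma_M(w)$ be the set of last terms of chains in $(T)_{|w|}$ which start at $w$ and have at most $M+1$ terms. Put $U_M(w)=\bigcup_{v\in\Gamma_M(w)}K_v$ and, for $s\in(0,1)$,
\[
\Lambda_s=\{w\ne\phi\mid\diam(K_{\pi(w)},d)>s\ge\diam(K_w,d)\}.
\]

\medskip\noindent{\bf Basic Framework.} There are $r\in(0,1)$, $c_0>1$, $\alpha>0$ and an integer $M_*\ge1$ with the following properties.
\begin{itemize}
\item[(A1)] $c_0^{-1}r^{|w|}\le\diam(K_w,d)\le c_0r^{|w|}$ for every $w\in T$.
\item[(A2)] If $s\in(0,1)$ and $d(x,y)<\alpha s$, then a chain in $\Lambda_s$ with at most $M_*+1$ terms joins $x$ to $y$.
\item[(A3)] $\#(\{v\in\Lambda_s\mid K_v\cap K_w\ne\emptyset\})$ is bounded uniformly in $s$ and $w\in\Lambda_s$.
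\end{itemize}

\begin{remark}
In the terminology of \cite[Section 16]{Ki}, (A1) is (BF2), (A2) holds when $d$ is $M_*$-adapted, and (A3) says that $d$ is uniformly finite. So the basic framework of \cite{Ki} implies ours. It also requires $d$ to be thick, which we do not assume.
\end{remark}

\begin{definition}
Let $(\Omega_m,E_m)$, $m\ge0$, be non-directed graphs, where $E_m$ is a symmetric subset of $\Omega_m\times\Omega_m$. They form a proper system of horizontal networks $\Omega$ if there are positive integers $N,L_0,L_1,L_2$ such that the following hold for all $m\ge0$ and $u,v\in(T)_m$.
\begin{itemize}
\item[(N1)] $\Omega_m$ is a subset of the disjoint union of $(T)_m$ and $X$.
\item[(N2)] $\Omega_{m,u}=\Omega_m\cap(\{u\}\cup K_u)$ is nonempty.
\item[(N3)] $E_m(u,v)=E_m\cap(\Omega_{m,u}\times\Omega_{m,v})$ has at most $L_0$ elements.
\item[(N4)] Every edge lies in some $E_m(u',v')$ with $v'\in\Gamma_N(u')$.
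\item[(N5)] If $v\in\Gamma_{L_1}(u)$, then each point of $\Omega_{m,u}$ is connected to each point of $\Omega_{m,v}$ by a path with vertices in $\bigcup_{u'\in\Gamma_{L_2}(u)}\Omega_{m,u'}$.
\end{itemize}
\end{definition}

The basic example is $\Omega_m=(T)_m$ with $E_m=\{(u,v)\mid v\in\Gamma_N(u)\}$.

\begin{definition}
For $f:\Omega_m\to\mathbb R$ and $e=(\xi,\xi')\in E_m$, set $\nabla f(e)=|f(\xi)-f(\xi')|$. For $p>0$, set
\[
\E_p(f)=\frac12\sum_{e\in E_m}\nabla f(e)^p.
\]
Fix integers $N_2>N_1\ge0$. Let $w\in T$, $k\ge0$ and $m=|w|+k$. A function $f:\Omega_m\to[0,\infty)$ is $(w,k)$-admissible if $f\ge1$ on $\Omega_{m,u}$ for $u\in S^k(\Gamma_{N_1}(w))$ and $f=0$ on $\Omega_{m,u}$ for $u\in(T)_m\setminus S^k(\Gamma_{N_2}(w))$. Define
\[
\E_{p,k}=\E_{p,k}(N_1,N_2,\Omega)=\sup_{w\in T}\,\inf\{\E_p(f)\mid f\text{ is $(w,k)$-admissible}\}.
\]
\end{definition}

\begin{theorem}\label{main}
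Let $\Omega$ be a proper system of horizontal networks and let $N_2\ge N_1+M_*$. For each $p>0$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(CD1)] $\dim_{AR}(X,d)<p$.
\item[\rm(CD2)] $\lim_{k\to\infty}\E_{p,k}=0$.
\item[\rm(CD3)] $\liminf_{k\to\infty}\E_{p,k}=0$.
\end{itemize}
When they hold, some Borel probability measure is $p$-Ahlfors regular with respect to a metric $\rho\qs d$. In particular,
\[
\dim_{AR}(X,d)=\inf\Big\{p\ \Big|\ \limsup_{k\to\infty}\E_{p,k}=0\Big\}
=\inf\Big\{p\ \Big|\ \liminf_{k\to\infty}\E_{p,k}=0\Big\}.
\]
\end{theorem}

The displayed formula is \cite[Theorem 19.9]{Ki}, and the basic example gives \cite[Theorem 19.4]{Ki}. Since (CD1) is a strict inequality, we also obtain $\liminf_k\E_{p,k}>0$ at $p=\dim_{AR}(X,d)$ whenever this number is positive. This is the statement on energies in \cite[Theorem 22.1]{Ki}.

We close the section by recording what we need from the framework. A set is $t$-separated if its distinct points are at distance greater than $t$. The space is doubling if, for each $\lambda$, the cardinalities of $t$-separated subsets of balls of radius $\lambda t$ are bounded independently of $t$. It is uniformly perfect with constant $a\in(0,1]$ if, for all $x\in X$ and $t\in(0,1]$, some $y$ satisfies $at\le d(x,y)\le t$.

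\begin{lemma}\label{geom}
{\rm(1)} There is $c_1>0$ such that $d(K_u,K_v)\ge c_1r^m$ whenever $u,v\in(T)_m$ and $v\notin\Gamma_{M_*}(u)$.\\
{\rm(2)} For each $\lambda>0$, the number of $u\in(T)_m$ for which $K_u$ meets $B(x,\lambda r^m)$ is bounded independently of $x$ and $m$.\\
{\rm(3)} $(X,d)$ is doubling and uniformly perfect.
\end{lemma}

\begin{proof}
Put $s=r^m/(2c_0)$. By (A1), the levels of the members of $\Lambda_s$ lie between $m+1$ and $m+j$, where $j$ does not depend on $m$.

(1) Suppose that $x\in O_u$, $y\in O_v$ and $d(x,y)<\alpha s$. Replace each term of the chain in (A2) by its ancestor in $(T)_m$. The new chain must start at $u$ and end at $v$, so $v\in\Gamma_{M_*}(u)$. Now $O_u$ contains the nonempty set $O_{u'}$ for every descendant $u'$ of $u$, so it is dense in $K_u$ by (A1). The same holds for $v$. Hence $c_1=\alpha/(2c_0)$ works.

(2) For $u\in(T)_m$, the set $K_u$ is the union of the sets $K_v$ over the descendants $v$ of $u$ in $\Lambda_s$, and there are at most $N_*^j$ of these. So (A3) bounds $\#(\Gamma_1(u))$, and hence $\#(\Gamma_{M_*}(u))$, uniformly. Choose $i\ge0$ with $2\lambda r^i<c_1$. If $m\ge i$, then by (1) the vertices of level $m-i$ whose sets meet the ball lie in a single $\Gamma_{M_*}(u')$. Each has at most $N_*^i$ descendants of level $m$. If $m<i$, then $\#((T)_m)\le N_*^i$.

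(3) Given $t\in(0,1]$, choose $m$ with $c_0r^m\le t<c_0r^{m-1}$. Each $K_u$ of level $m$ contains at most one point of a $t$-separated set, so (2) gives the doubling property. If $x\in K_u$, then some $y\in K_u$ satisfies $t\ge d(x,y)\ge r^m/(2c_0)\ge rt/(2c_0^2)$.
\end{proof}

\section{Cutoff families and construction of a measure}\label{ME}

No partition is involved in this section or the next. We assume only that $(X,d)$ is compact, has diameter $1$, is doubling, and is uniformly perfect with constant $a$. Write $\osc(f,A)=\sup_{x,y\in A}|f(x)-f(y)|$.

\begin{definition}
A cutoff family of size $t$ is a finite family $\Phi$ of nonzero functions $\vp:X\to[0,\infty)$, not necessarily continuous, such that $\sum_{\vp\in\Phi}\vp\ge1$ on $X$ and each set $\{\vp>0\}$ has diameter at most $t$. We put $\osc(\Phi,A)=\sum_{\vp\in\Phi}\osc(\vp,A)$.
\end{definition}

\begin{theorem}\label{crit}
Let $p>0$ and $0<\delta\le a/20$. Suppose that for every $n\ge0$ there is a cutoff family $\Phi_n$ of size $\delta^n$ such that
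\begin{equation}\label{small}
\sum_{z\in Z}\osc\big(\Phi_n,B(z,12\delta^{n+1})\big)^p\le\frac12
\end{equation}
for every $\delta^{n+1}$-separated subset $Z$ of a ball of radius $\delta^n$. Then there are $q_0\in(0,p)$ and a Borel probability measure $\mu$ such that, for each $q\ge q_0$, $\mu$ is $q$-Ahlfors regular with respect to some metric $\rho\qs d$.
\end{theorem}

We assume these hypotheses until the end of Section~\ref{MT}. The measure is built first.

Let $V_n$ be a maximal $\delta^n$-separated set, and let $V$ be the disjoint union of the $V_n$. Note that $V_0$ is a single point. For $x\in X$ choose a nearest point $[x]_n\in V_n$, so that $d(x,[x]_n)\le\delta^n$. We make $V$ a tree by letting $\hat v=[v]_n$ be the parent of $v\in V_{n+1}$, and we write $\ch(w)$ for the set of children of $w$. For $u,v\in V_n$, write $u\sim v$ if $d(u,v)\le8\delta^n$; in particular $v\sim v$. For $w\in V_n$ put $w^*=[w]_{n+1}$. Then:
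\begin{itemize}
\item[(V1)] Every descendant of $w\in V_n$ lies in $B(w,2\delta^n)$.
\item[(V2)] If $u\sim u'\sim v$ in $V_{n+1}$, then $\hat u\sim\hat v$.
\item[(V3)] If $v\sim w^*$, then $v\in\ch(w)$.
\item[(V4)] $2\le\#(\ch(w))\le J$ for some $J$ independent of $w$.
\end{itemize}
The first two follow from the triangle inequality. Every point of $V_{n+1}$ within $\delta^n/2$ of $w$ is a child of $w$, and this gives (V3) because $9\delta<1/2$. If $a\delta^n/4\le d(w,y)\le\delta^n/4$, then $[y]_{n+1}$ is a child of $w$ different from $w^*$. The upper bound in (V4) is the doubling property.

Set $\e=1/(2J)$ and, for $v\in V_{n+1}$,
\[
\sigma(v)=\osc\big(\Phi_n,B(v,4\delta^{n+1})\big),\qquad\tau(v)=\sigma(v)^p+\e.
\]
If $u\sim v$, then $B(u,4\delta^{n+1})\subseteq B(v,12\delta^{n+1})$. So \eqref{small} with $Z=\ch(w)$ gives
\begin{equation}\label{tau}
\sum_{v\in\ch(w)}\max_{u\sim v}\tau(u)\le1.
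\end{equation}
In particular $\e\le\tau\le1$ and $\sigma\le1$.

\begin{lemma}\label{mass}
There is $\nu:V\to(0,1]$, equal to $1$ on $V_0$, such that
\begin{itemize}
\item[\rm(M1)] $\nu(w)=\sum_{v\in\ch(w)}\nu(v)$ for every $w\in V$,
\item[\rm(M2)] $\nu(v)\ge\tau(v)\nu(\hat v)$ for every $v\in V\setminus V_0$,
\item[\rm(M3)] $\e\nu(u)\le\nu(v)$ whenever $u\sim v$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\nu$ is defined on $V_n$ and satisfies (M3) there. For $v\in V_{n+1}$ put
\[
\nu_1(v)=\tau(v)\nu(\hat v),\qquad
\nu_2(v)=\max\Big\{\nu_1(v),\ \e\max_{u\sim v}\nu_1(u)\Big\}.
\]
If $u\sim v$, then $\e\nu_1(u)\le\tau(u)\nu(\hat v)$ by (V2) and (M3). Hence \eqref{tau} gives $\sum_{v\in\ch(w)}\nu_2(v)\le\nu(w)$ for $w\in V_n$. Let $\nu=\nu_2$ on $\ch(w)\setminus\{w^*\}$, and give the remainder of $\nu(w)$ to $w^*$. Then (M1) holds, and $\nu\ge\nu_2\ge\nu_1$ gives (M2).

To check (M3), let $u\sim v$ in $V_{n+1}$. There are three cases.
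\begin{itemize}
\item If $u=w^*$ with $w\in V_n$, then $\hat v=w$ by (V3), so $\e\nu(u)\le\e\nu(w)\le\nu_1(v)$.
\item If $\nu(u)=\nu_1(u)$, then $\e\nu(u)\le\nu_2(v)$.
\item If $\nu(u)=\e\nu_1(u')$ with $u'\sim u$, then $\hat u'\sim\hat v$ by (V2), so
$\e\nu(u)\le\e^2\nu(\hat u')\le\e\nu(\hat v)\le\nu_1(v)$.
\end{itemize}
In each case $\e\nu(u)\le\nu(v)$.
\end{proof}

Since $t^q\to t^p$ uniformly on $[0,1]$ as $q\to p$, we can choose $q_0\in(0,p)$ with $t^{q_0}\le t^p+\e$ on $[0,1]$. Fix $q\ge q_0$ and define
\[
g(w)=\nu(w)^{1/q},\qquad g_n(x)=g([x]_n).
\]
Until the end of Section~\ref{MT}, the positive constants $c$ and $C$, and those implicit in $\asymp$, may depend on $\delta$ and $q$ but not on points or levels. By (M2) and (M3),
\begin{gather}
g(v)\ge\sigma(v)g(\hat v)\quad\text{for }v\in V\setminus V_0,\label{dom}\\
g(u)\asymp g_n(x)\quad\text{for }u\in V_n\cap B(x,7\delta^n).\label{near}
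\end{gather}
By (M1), (M2) and (V4) we have $\e\le\nu(v)/\nu(\hat v)\le1-\e$. For $l\ge n$, the ancestor of $[x]_l$ in $V_n$ lies in $B(x,3\delta^n)$. So \eqref{near} gives
\begin{equation}\label{decay}
c\,\delta^{\gamma(l-n)}\le\frac{g_l(x)}{g_n(x)}\le C\delta^{\beta(l-n)}\qquad(l\ge n),
\end{equation}
where $\beta,\gamma>0$ are defined by $\delta^{\beta q}=1-\e$ and $\delta^{\gamma q}=\e$.

By (M1), there is a probability measure on the rays of $V$ which gives mass $\nu(w)$ to the set of rays through $w$. By (V1) every ray converges in $X$, and the limit depends continuously on the ray. Let $\mu$ be the image measure on $X$. Then
\begin{equation}\label{vol}
\mu(B(x,\delta^n))\asymp g_n(x)^q.
\end{equation}
Indeed, every ray through $[x]_{n+1}$ has its limit in $B(x,\delta^n)$. Conversely, a ray with its limit in this ball passes through $V_n\cap B(x,3\delta^n)$, a set of bounded cardinality. Now apply \eqref{decay} and \eqref{near}.

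\section{Construction of Ahlfors regular metric}\label{MT}

We keep the notation of the previous section. Let $\F$ be the set of functions $F:X\to\mathbb R$ such that
\[
\osc(F,B(w,2\delta^n))\le g(w)\quad\text{for all $n\ge0$ and $w\in V_n$},
\]
and define
\[
\rho(x,y)=\sup_{F\in\F}|F(x)-F(y)|.
\]
Clearly $\rho$ is symmetric and satisfies the triangle inequality. Taking $w=[x]_n$, we see that
\begin{equation}\label{upper}
\rho(x,y)\le g_n(x)\quad\text{if }d(x,y)\le\delta^n.
\end{equation}
In particular $\rho\le1$. For $x\ne y$, let $n(x,y)$ be the integer $n\ge0$ with $\delta^{n+1}<d(x,y)\le\delta^n$. Our aim is to reverse \eqref{upper} for this $n$.

Choose for each $\vp\in\Phi_n$ a point $z_\vp$ with $\vp(z_\vp)>0$. For bounded $f:X\to\mathbb R$ define
\[
P_nf(x)=\frac{\sum_{\vp\in\Phi_n}f(z_\vp)\vp(x)}{\sum_{\vp\in\Phi_n}\vp(x)}.
\]
Thus $P_nf(x)$ is a convex combination of values of $f$ on $B(x,\delta^n)$.

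\begin{lemma}\label{avg}
For every $v\in V_{n+1}$,
\[
\osc\big(P_nf,B(v,4\delta^{n+1})\big)\le\sigma(v)\osc\big(f,B(\hat v,4\delta^n)\big).
\]
\end{lemma}

\begin{proof}
Let $x,y\in B(v,4\delta^{n+1})$. Since $\sum_\vp(f(z_\vp)-P_nf(x))\vp(x)=0$, we have
\[
P_nf(y)-P_nf(x)=\frac{\sum_\vp\big(f(z_\vp)-P_nf(x)\big)\big(\vp(y)-\vp(x)\big)}{\sum_\vp\vp(y)}.
\]
The denominator is at least $1$. If $\vp(x)>0$ or $\vp(y)>0$, then $z_\vp\in B(\hat v,4\delta^n)$. So in every nonzero term, both $f(z_\vp)$ and $P_nf(x)$ lie between the infimum and the supremum of $f$ on this ball. Finally, $\sum_\vp|\vp(y)-\vp(x)|\le\sigma(v)$.
\end{proof}

\begin{lemma}\label{lower}
$\rho(x,y)\asymp g_{n(x,y)}(x)$ for $x\ne y$.
\end{lemma}

\begin{proof}
By \eqref{upper}, only the lower bound is needed. Put $j=n(x,y)+2$ and
\[
h=\min\{g(u)\mid 0\le i\le j,\ u\in V_i\cap B(x,6\delta^i)\}.
\]
By \eqref{near} and \eqref{decay}, $h\ge c\,g_{n(x,y)}(x)$. Let $f_j$ be $h$ on $B(x,2\delta^j)$ and $0$ elsewhere, and define
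\[
f_{i+1}=P_if_i\quad(i\ge j),\qquad F=\limsup_{i\to\infty}f_i.
\]
We have
\begin{equation}\label{ind}
\osc(f_i,B(u,4\delta^i))\le g(u)\quad\text{for all $i\ge j$ and $u\in V_i$}.
\end{equation}
For $i=j$ this follows from the choice of $h$, and Lemma~\ref{avg} together with \eqref{dom} passes from $i$ to $i+1$.

For $l\ge i\ge j$, the number $f_l(z)$ is a convex combination of values of $f_i$ on $B(z,2\delta^i)$. Hence $F(z)$ lies between the infimum and the supremum of $f_i$ on that ball. Taking $i=j$, we find that $0\le F\le h$, that $F(x)=h$, and that $F=0$ outside $B(x,4\delta^j)$. In particular $F(y)=0$, because $d(x,y)>\delta^{j-1}$.

It remains to show that $F\in\F$. Let $u\in V_i$. If $i\ge j$, then
\[
\osc(F,B(u,2\delta^i))\le\osc(f_i,B(u,4\delta^i))\le g(u)
\]
by \eqref{ind}. If $i<j$, then either $F$ vanishes on $B(u,2\delta^i)$, or $d(u,x)\le6\delta^i$ and the oscillation is at most $h\le g(u)$. Therefore $F\in\F$ and $\rho(x,y)\ge h$.
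\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
By Lemma~\ref{lower} and \eqref{decay}, $\rho$ is a metric with the same topology as $d$. Suppose that $0<d(x,z)\le t\,d(x,y)$, and put $l=n(x,z)$ and $n=n(x,y)$. Then $\delta^{l-n}\le t/\delta$. Using \eqref{decay}, with $l$ and $n$ interchanged if $l<n$, we get
\[
\frac{\rho(x,z)}{\rho(x,y)}\le C\,\frac{g_l(x)}{g_n(x)}
\le C\max\{(t/\delta)^\beta,(t/\delta)^\gamma\}.
\]
Thus $\rho\qs d$.

Next let $x\in X$ and $0<t\le1$. Take the least $n$ with $g_n(x)<t$. Then $n\ge1$ and $g_n(x)\ge c\,g_{n-1}(x)\ge ct$. By \eqref{upper}, $B(x,\delta^n)\subseteq B_\rho(x,t)$, so \eqref{vol} gives $\mu(B_\rho(x,t))\ge ct^q$. Since $x$ is not isolated, we may choose $y\in B_\rho(x,t)\setminus\{x\}$ with $l=n(x,y)$ as small as possible. Then $B_\rho(x,t)\subseteq B(x,\delta^l)$, and
\[
\mu(B_\rho(x,t))\le Cg_l(x)^q\le C\rho(x,y)^q\le Ct^q.\qedhere
\]
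\end{proof}

\section{Critical index of $p$-energies}\label{CI}

We return to the setting of Theorem~\ref{main}. From now on, constants $C$ are independent of $k$, as well as of points, vertices and levels.

Give each $\xi\in\Omega_m$ a position $\bar\xi\in X$: put $\bar\xi=\xi$ if $\xi\in X$, and let $\bar\xi$ be any point of $K_\xi$ if $\xi\in(T)_m$. Then $\bar\xi\in K_u$ whenever $\xi\in\Omega_{m,u}$. The following facts are immediate from (A1), (N3), (N4) and Lemma~\ref{geom}(2).
\begin{itemize}
\item[(E1)] The positions of the two ends of an edge in $E_m$ are at distance at most $(N+1)c_0r^m$.
\item[(E2)] For each $\lambda$, the number of edges in $E_m$ with an end positioned in $B(x,\lambda r^m)$ is bounded independently of $x$ and $m$.
\end{itemize}

The first lemma regards admissible functions as a cutoff family.

\begin{lemma}\label{hard}
If {\rm(CD3)} holds, then the hypotheses of Theorem~\ref{crit} hold for some $\delta$.
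\end{lemma}

\begin{proof}
The space is doubling and uniformly perfect by Lemma~\ref{geom}(3). Fix $j\ge1$ with $(2N_2+1)c_0r^j\le1$ and $12r^j<c_1$. Let $k\ge1$ be so large that $\delta=r^{k+2j}\le a/20$. Given $n\ge0$, put $l=n(k+2j)+j$ and $m=l+k$, so that
\[
r^l=r^j\delta^n,\qquad\delta^{n+1}=r^{j}r^m.
\]
For each $w\in(T)_l$, choose a $(w,k)$-admissible $f_w$ with $\E_p(f_w)\le\E_{p,k}+1/k$. Choose $\xi_u\in\Omega_{m,u}$ for each $u\in(T)_m$, and choose $u(x)\in(T)_m$ with $x\in K_{u(x)}$ for each $x\in X$. Define
\[
\vp_w(x)=f_w(\xi_{u(x)}).
\]
Then $\vp_w(x)\ge1$ if $w$ is the ancestor of $u(x)$ in $(T)_l$. Moreover, $\vp_w$ vanishes outside $U_{N_2}(w)$, whose diameter is at most $(2N_2+1)c_0r^l\le\delta^n$. So the nonzero $\vp_w$ form a cutoff family $\Phi_n$ of size $\delta^n$.

For $z\in X$, let $E(z)$ be the set of edges in $E_m$ with an end positioned in $B(z,(M_*+L_2+1)c_0r^m)$. If $d(x,z)\le12\delta^{n+1}$, then $u(x)\in\Gamma_{M_*}(u(z))$ by Lemma~\ref{geom}(1). Applying (N5) at most $M_*$ times, we connect $\xi_{u(z)}$ to $\xi_{u(x)}$ using only edges in $E(z)$. Hence
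\[
\osc\big(\vp_w,B(z,12\delta^{n+1})\big)\le2\sum_{e\in E(z)}\nabla f_w(e).
\]

Now let $Z\subseteq B(x_0,\delta^n)$ be $\delta^{n+1}$-separated. The balls $B(z,12\delta^{n+1})$ with $z\in Z$ lie in $B(x_0,2\delta^n)$. On this ball $\vp_w$ vanishes unless $w$ belongs to
\[
W=\{w\in(T)_l\mid K_w\subseteq B(x_0,3\delta^n)\}.
\]
We have $\#(W)\le C$ by Lemma~\ref{geom}(2), and $\#(E(z))\le C$ by (E2). By the doubling property, each edge belongs to $E(z)$ for at most $C$ points $z\in Z$. Since $(t_1+\dots+t_i)^p\le i^p(t_1^p+\dots+t_i^p)$ for $t_1,\dots,t_i\ge0$ and all $p>0$, it follows that
\[
\sum_{z\in Z}\osc\big(\Phi_n,B(z,12\delta^{n+1})\big)^p
\le C\sum_{w\in W}\sum_{z\in Z}\sum_{e\in E(z)}\nabla f_w(e)^p
\le C\Big(\E_{p,k}+\frac1k\Big).
\]
Here $C$ depends on neither $n$ nor $k$. By (CD3), the right side is at most $1/2$ for a suitable large $k$.
\end{proof}

The second lemma tests the energy with a distance function.

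\begin{lemma}\label{easy}
{\rm(CD1)} implies {\rm(CD2)}.
\end{lemma}

\begin{proof}
Take $q<p$, a metric $\rho\qs d$ with distortion function $\eta$, and a measure $\mu$ which is $q$-Ahlfors regular with respect to $\rho$. As $X$ is compact, $\mu(B_\rho(x,t))\le Ct^q$ holds for all $t>0$.

Fix $w\in(T)_l$ and put $m=l+k$. Let $A=U_{N_1}(w)$, and let $A'$ be the union of the $K_u$ with $u\in(T)_l\setminus\Gamma_{N_2}(w)$. If $A'$ is empty, then the constant $1$ is admissible and has zero energy. Otherwise $d(A,A')\ge c_1r^l$, by Lemma~\ref{geom}(1) and $N_2\ge N_1+M_*$. Choose $y\in A$ and $y'\in A'$ with $\rho(y,y')=\rho(A,A')$, and call this number $D$. By quasisymmetry,
\begin{equation}\label{big}
\rho(y,z)\le\eta(\lambda/c_1)D\quad\text{for all }z\in B(y,\lambda r^l).
\end{equation}

The function $f(\xi)=\rho(\bar\xi,A')/D$ is $(w,k)$-admissible. Let $E'$ be the set of edges with $\nabla f(e)>0$. For $e\in E'$, let $x_e$ and $x_e'$ be the positions of its ends, named so that $x_e\notin A'$, and put $R_e=\rho(x_e,x_e')$. Then $\nabla f(e)\le R_e/D$ and $x_e\in U_{N_2}(w)\subseteq B(y,Cr^l)$.

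By \eqref{big}, both $y$ and $y'$ are within $\rho$-distance $CD$ of $x_e$. One of them is at $d$-distance at least $c_1r^l/2$ from $x_e$. So (E1) and quasisymmetry give
\begin{equation}\label{max}
R_e\le C\eta(Cr^k)D.
\end{equation}
If $\rho(x_e,z)<R_e$, then quasisymmetry forces $d(x_e,x_e')>\eta^{-1}(1)\,d(x_e,z)$. Hence
\[
B_\rho(x_e,R_e)\subseteq B(x_e,Cr^m)\subseteq B(y,Cr^l).
\]
By (E2), the balls $B_\rho(x_e,R_e)$ therefore have bounded overlap, and \eqref{big} gives
\[
\sum_{e\in E'}R_e^q\le C\sum_{e\in E'}\mu(B_\rho(x_e,R_e))\le C\mu(B(y,Cr^l))\le CD^q.
\]
Together with \eqref{max}, this yields
\[
\E_p(f)\le\sum_{e\in E'}(R_e/D)^p\le C\eta(Cr^k)^{p-q}.
\]
The right side does not depend on $w$ and tends to $0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{easy}, (CD1) implies (CD2), which trivially implies (CD3). Assume (CD3). By Lemma~\ref{hard}, we may apply Theorem~\ref{crit}. The choice $q=q_0$ gives $\dim_{AR}(X,d)\le q_0<p$, which is (CD1). The choice $q=p$ gives the asserted metric and measure.
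\end{proof}

\begin{remark}
The test function $f$ above, formed with $\rho=d$, has $\#(E')\le CN_*^k$ and $\nabla f\le Cr^k$. Thus $\E_{p,k}\le C(N_*r^p)^k$, and Theorem~\ref{main} also recovers the bound $\dim_{AR}(X,d)\le-\log N_*/\log r<\infty$ of \cite[Section 19]{Ki}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} P. Auscher and T. Hyt\"onen, \emph{Orthonormal bases of regular wavelets in spaces of homogeneous type}, Appl. Comput. Harmon. Anal. 34 (2013), 266--296.

\bibitem{BK} M. Bourdon and B. Kleiner, \emph{Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 9 (2015), 435--478.

\bibitem{BP} M. Bourdon and H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. 558 (2003), 85--108.

\bibitem{Car} M. Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 495--548.

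\bibitem{ESS} B. Esmayli, R. Schardine and N. Shanmugalingam, \emph{On Carrasco Piaggio's theorem connecting combinatorial modulus and Ahlfors regular conformal dimension}, arXiv:2412.05549.

\bibitem{KL} S. Keith and T. Laakso, \emph{Conformal Assouad dimension and modulus}, Geom. Funct. Anal. 14 (2004), 1278--1321.

\bibitem{Ki} J. Kigami, \emph{Weighted partition of a compact metrizable space, its hyperbolicity and Ahlfors regular conformal dimension}, arXiv:1806.06558.

\bibitem{Ki2} J. Kigami, \emph{Conductive Homogeneity of Compact Metric Spaces and Construction of $p$-Energy}, Mem. Eur. Math. Soc. 5, EMS Press, 2023.

\bibitem{KZ} S. Kusuoka and X. Y. Zhou, \emph{Dirichlet forms on fractals: Poincar\'e constant and resistance}, Probab. Theory Related Fields 93 (1992), 169--196.

\bibitem{Mu} M. Murugan, \emph{Conformal Assouad dimension as the critical exponent for combinatorial modulus}, Ann. Fenn. Math. 48 (2023), 453--491.

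\bibitem{Ne} V. Nekrashevych, \emph{Conformal dimension and self-similar groups}, arXiv:2610.19260.

\bibitem{Sh} N. Shanmugalingam, \emph{On Carrasco Piaggio's theorem characterizing quasisymmetric maps from compact doubling spaces to Ahlfors regular spaces}, in: Potentials and Partial Differential Equations: The Legacy of David R. Adams, De Gruyter, 2023.

\bibitem{VK} A. L. Vol'berg and S. V. Konyagin, \emph{On measures with the doubling condition}, Math. USSR-Izv. 30 (1988), 629--638.

\end{thebibliography}

\end{document}
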